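\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\WC}{WC}
\DeclareMathOperator{\LWC}{LWC}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Med}{Med}

\begin{document}

\centerline{\Large\bf A local-to-global characterization of graphs}
\smallskip
\centerline{\Large\bf with $G^p$-connected medians}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} A graph $G$ has $G^p$-connected medians if, for all non-negative vertex weights, the minimizers of the weighted sum of distances induce a connected subgraph of the $p$th power of $G$. B\'en\'eteau, Chalopin, Chepoi, and Vax\`es (2022) characterized these graphs by a convexity condition in which the weights may lie arbitrarily far from the vertices being tested. We prove that $G$ has $G^p$-connected medians if and only if this condition holds for weights within distance $2p^2$ and $G$ becomes simply connected when its cycles of length at most $2p+2$ are filled. This is new even for $p=1$. The length $2p+2$ is optimal for all $p$. The radius $2p^2$ is optimal for $p=1$ and optimal up to an additive term $O(p)$ in general. We also obtain a local-to-global characterization of meshed graphs, with the optimal radius $3$; such a characterization was believed to be impossible.}

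\section{Introduction}
Given a graph $G$ and non-negative weights $\pi$ on finitely many of its vertices, the \emph{median problem} asks for the vertices $v$ that minimize $F_\pi(v)=\sum_x\pi(x)d(x,v)$. It is a basic model of location theory and of consensus theory. In Euclidean and CAT(0) spaces the function $F_\pi$ is convex and can be minimized by descent. In graphs, descent may stop at a local minimum, and one would like to recognize the graphs in which this never happens.

Bandelt and Chepoi \cite{BaCh} proved that all median functions of $G$ are unimodal exactly when all median sets of $G$ are connected. They also showed that this holds if and only if $G$ is meshed and satisfies a condition in the vicinity of each pair of vertices at distance 2. B\'en\'eteau, Chalopin, Chepoi, and Vax\`es \cite{BCCV} allowed steps of length $p$. By their main theorem, all median functions are unimodal on $G^p$ exactly when all median sets are connected in $G^p$, and exactly when all median functions satisfy a weak convexity inequality for the pairs $u,v$ with $p<d(u,v)\le 2p$. Bridged graphs, graphs with convex balls, and bipartite absolute retracts have this property for $p=2$. These results were later applied to the axiomatics of medians \cite{ABC} and adapted to the center problem \cite{CCDDV}.

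Neither characterization is local. Meshedness constrains the distances from $u$ and $v$ to all vertices of $G$, and in the theorem of \cite{BCCV} the weights may be placed anywhere. The weights can be confined to a neighborhood of $u$ and $v$ if all metric triangles of $G$ are equilateral \cite[Proposition 20 and Lemma 21]{BCCV}. However, this hypothesis is again global, and it already fails for the 5-cycle, which has $G^2$-connected medians.

The model for a local characterization is the Cartan--Hadamard theorem \cite{BrHa}, whose only global hypothesis is simple connectivity. Theorems of this kind are known for median and bridged graphs \cite{ChCAT}, basis graphs of matroids \cite{CCO}, weakly modular and Helly graphs \cite{CCHO}, and graphs with convex balls \cite{CCG}. For meshed graphs, it is stated in \cite[Chapter 3]{CCHO}, and recalled in \cite{CCK,ChS3}, that no such theorem exists. The counterexamples exhibited in \cite{CCHO} concern balls of radius 1 and 2, and are accompanied by the remark that larger radii can be treated analogously.

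\subsection*{Our results}
We prove a Cartan--Hadamard theorem for graphs with $G^p$-connected medians, for every $p\ge1$ and without any hypothesis on metric triangles. Let $X_\ell(G)$ be the complex obtained by filling all cycles of $G$ of length at most $\ell$. We show that \emph{$G$ has $G^p$-connected medians if and only if $X_{2p+2}(G)$ is simply connected and the convexity condition of \cite{BCCV} holds for weights within distance $2p^2$ of $u$ and $v$} (Theorem~\ref{main}). If $G$ satisfies only the local condition, then the universal cover of $X_{2p+2}(G)$ has $G^p$-connected medians (Corollary~\ref{cover}). The length $2p+2$ cannot be decreased. The least admissible radius is $2$ for $p=1$ and lies between $2p^2-9p+9$ and $2p^2$ for $p\ge 7$ (Section~\ref{s:opt}).

The main step is a local-to-global theorem for a step-$p$ version of meshedness (Theorem~\ref{ltg}). For $p=1$ it says that a graph is meshed if and only if its triangle-square complex is simply connected and the meshedness inequality holds up to distance 3 (Corollary~\ref{meshed}). Thus the counterexamples of \cite{CCHO} do not extend to large radii. Instead of constructing a universal cover, we shorten walks by local moves and prove that this process is confluent. Confluence arguments go back to Newman \cite{Ne}, and our moves are modeled on those in Tits' solution of the word problem for Coxeter groups \cite{Ti}.

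\section{Definitions}

\subsection{Graphs and complexes}
Graphs $G=(V,E)$ are simple and connected, and may be infinite. We write $u\sim v$ for adjacency, $d(u,v)$ for the distance, and $B_r(v)$ for the ball of radius $r$ around $v$, with $B_\infty(v)=V$. In the power $G^p$, distinct vertices are adjacent if their distance in $G$ is at most $p$. We set
\[I(u,v)=\{w: d(u,w)+d(w,v)=d(u,v)\},\qquad I^\circ(u,v)=I(u,v)\setminus\{u,v\},\]
and $J(u,v)=\{y: I(y,u)\cap I(y,v)=\{y\}\}$.

A \emph{walk} of length $|W|=n$ is a sequence $W=(z_0,\ldots,z_n)$ in which consecutive vertices are adjacent. The indices $0,\ldots,n$ are its \emph{positions}. It is a \emph{geodesic} if $d(z_0,z_n)=n$. The concatenation of walks $P$ and $Q$ is denoted by $PQ$.

The complex $X_\ell(G)$ is obtained from $G$ by attaching a 2-cell to each cycle of length at most $\ell$. In particular, $X_4(G)$ has the same fundamental group as the triangle-square complex of \cite{CCHO}. Two walks with the same ends are homotopic in $X_{2p+2}(G)$ if and only if they are related by a sequence of \emph{elementary homotopies}, each replacing a subwalk of length at most $p+1$ by a walk of length at most $p+1$ with the same ends. Indeed, a backtrack has length 2, the boundary of a cell consists of two arcs of length at most $p+1$, and all closed walks of length at most $2p+2$ are null-homotopic.

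\subsection{Median functions}
A \emph{profile} is a map $\pi:V\to[0,\infty)$ with finite support $\supp(\pi)$. Its \emph{median function} is $F_\pi(v)=\sum_x\pi(x)d(x,v)$, and $\Med(\pi)$ is the set of minima of $F_\pi$. The function $d_x=d(x,\cdot)$ is the median function of a one-point profile. We say that $G$ has \emph{$G^p$-connected medians} if every set $\Med(\pi)$ is connected in $G^p$. A function $f:V\to\mathbb R$ satisfies $\WC(u,v)$ if there is $w\in I^\circ(u,v)$ with
\begin{equation}\label{wc}
d(u,v)f(w)\le d(v,w)f(u)+d(u,w)f(v).
\end{equation}
We use the following known result.

\begin{theorem}[{\cite[Theorems 16 and 18, Proposition 20]{BCCV}}]\label{known}
For a graph $G$ and an integer $p\ge1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has $G^p$-connected medians;
\item $F_\pi$ satisfies $\WC(u,v)$ for all profiles $\pi$ and all $u,v$ with $p<d(u,v)\le2p$;
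\item $F_\pi$ satisfies $\WC(u,v)$ whenever $p<d(u,v)\le2p$ and $\supp(\pi)\subseteq J(u,v)$.
\end{enumerate}
\end{theorem}

The local version of (ii) is the following condition on $G$:
\begin{itemize}
\item $\LWC(p,r)$: $F_\pi$ satisfies $\WC(u,v)$ whenever $p<d(u,v)\le2p$ and $\supp(\pi)\subseteq B_r(u)\cap B_r(v)$.
\end{itemize}
For a given pair $u,v$, it depends only on the subgraph induced by $B_{r+2p}(u)$.

\subsection{$p$-Meshed graphs}
For $r\in\mathbb N\cup\{\infty\}$, consider the condition
\begin{itemize}
\item $\LM(p,r)$: if $d(u,v)=p+1$, $x\in B_r(u)\cap B_r(v)$, and $u\notin I(x,v)$, then $u\notin I(x,w)$ for some $w\in I^\circ(u,v)$.
\end{itemize}
We call $G$ \emph{$p$-meshed} if it satisfies $\LM(p,\infty)$.

\begin{lemma}\label{wc-lm}
If $f=d_x$ and $w\in I^\circ(u,v)$ satisfy \eqref{wc} and $u\notin I(x,v)$, then $u\notin I(x,w)$. Consequently, $\LWC(p,r)$ implies $\LM(p,r)$.
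\end{lemma}

\begin{proof}
We have $d(x,w)-d(x,u)\le\frac{d(u,w)}{d(u,v)}\bigl(d(x,v)-d(x,u)\bigr)<d(u,w)$.
\end{proof}

A graph is \emph{meshed} if for all $x,u,v$ with $d(u,v)=2$, some common neighbor $w$ of $u$ and $v$ satisfies
\begin{equation}\label{mesh}
2d(x,w)\le d(x,u)+d(x,v).
\end{equation}
Suppose that $d(x,u)\le d(x,v)$. If $u\in I(x,v)$, then every common neighbor $w$ satisfies \eqref{mesh}. Otherwise, \eqref{mesh} is equivalent to $u\notin I(x,w)$. Together with Lemma~\ref{wc-lm}, this shows that $\LM(1,r)$ is the meshedness condition restricted to $x\in B_r(u)\cap B_r(v)$. In particular, the 1-meshed graphs are the meshed graphs.

\section{A local-to-global theorem for $p$-meshed graphs}
In this section, we first derive the metric consequences of $\LM(p,r)$. Then we introduce moves on walks and show that a walk which can be shortened by moves can be shortened ``at'' any prescribed position. For short walks this follows from $\LM(p,r)$, and for long walks it follows by induction. Simple connectivity is used only at the very end.

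\subsection{Bends}
The \emph{excess} of a triple $(x,z,y)$ is $e(x,z,y)=d(x,z)+d(z,y)-d(x,y)$. A \emph{bend} is a triple of positive excess, i.e., a triple with $z\notin I(x,y)$. It is an \emph{$r$-bend} if, in addition, $d(x,y)\le r$ and $d(x,z)+d(z,y)\le r+2$. Any bend with $d(x,z)+d(z,y)\le r+1$ is an $r$-bend.

\begin{lemma}\label{bend}
Let $G$ satisfy $\LM(p,r)$ and let $(x,z,y)$ be an $r$-bend. Then:
\begin{enumerate}[(i)]
\item there is a bend $(x',z,y')$ with $x'\in I(z,x)\cap B_p(z)$ and $y'\in I(z,y)\cap B_p(z)$;
\item there is $t\in I(z,y)\cap I(x,y)$ with $d(z,t)\le p\cdot e(x,z,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y'$ be a vertex of $I(z,y)$ closest to $z$ such that $(x,z,y')$ is a bend. This is an $r$-bend, because either $y'=y$ or $d(x,z)+d(z,y')\le r+1$. Suppose that $d(z,y')>p$, and pick $u\in I(z,y')$ with $d(u,y')=p+1$. By the choice of $y'$, every $w\in I(u,y')\setminus\{y'\}$ satisfies
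\[d(x,w)=d(x,z)+d(z,w)=d(x,u)+d(u,w),\]
whereas $d(x,y')<d(x,z)+d(z,y')=d(x,u)+d(u,y')$. Since $d(x,y')\le r$ and $d(x,u)\le r+2-(p+1)\le r$, this contradicts $\LM(p,r)$. Hence $d(z,y')\le p$. The same argument, applied to the $r$-bend $(y',z,x)$, provides $x'$ and proves (i).

For (ii), note that $e(x,y',y)=e(x,z,y)-e(x,z,y')<e(x,z,y)$. If $e(x,y',y)=0$, take $t=y'$. Otherwise $(x,y',y)$ is an $r$-bend, and we conclude by induction on the excess.
\end{proof}

Metric triangles of meshed graphs are equilateral \cite{BaCh}. The next result extends this fact: in a $p$-meshed graph, the ratio of two sides of a metric triangle is at most $p$.

\begin{proposition}\label{J}
If $G$ is $p$-meshed and $y\in J(u,v)$, then $\max\{d(y,u),d(y,v)\}\le p\cdot d(u,v)$.
\end{proposition}

\begin{proof}
We can assume that $\delta=d(y,v)-d(y,u)\ge0$. If $u\in I(v,y)$, then $y=u$ and we are done. Otherwise $(v,u,y)$ is a bend of excess $d(u,v)-\delta$. The vertex $t$ of Lemma~\ref{bend}(ii) must be $y$. Thus $d(y,u)\le p(d(u,v)-\delta)$ and $d(y,v)=d(y,u)+\delta\le p\cdot d(u,v)$.
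\end{proof}

To obtain the optimal radius for $p=1$, we also need a consequence of convexity for two-point profiles.

\begin{lemma}\label{two}
Let $G$ satisfy $\LWC(1,2)$. Let $u,v,y$ be vertices at pairwise distance $2$ such that no vertex is adjacent to all three, and let $x\sim u$ with $d(x,v)\le2$. Then there is $w\sim u,v$ with $d(w,y)=2$ and $d(w,x)\le1$.
\end{lemma}

\begin{proof}
Let $\pi(x)=1$, $\pi(y)=2$, and $\pi=0$ elsewhere. Then $F_\pi(u)+F_\pi(v)\le11$, so some $w\sim u,v$ satisfies $d(w,x)+2d(w,y)\le5$. By hypothesis, $d(w,y)\ge2$.
\end{proof}

\subsection{Moves}
Fix an integer $K\ge2p$. A \emph{move} replaces a subwalk of length at most $K$ by a geodesic with the same ends. We write $W\to W'$ if $W'$ is obtained from $W$ by a finite, possibly empty, sequence of moves. We write $W\approx W'$ if, moreover, $|W|=|W'|$. A move never increases the length, and a move that preserves the length is reversible. Hence $\approx$ is an equivalence relation. Finally, $W\downarrow W'$ means that $W\to Z$ and $W'\to Z$ for some walk $Z$. These three relations are compatible with concatenation and reversal of walks. Consider the property
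\begin{itemize}
\item $\Red(n)$: $W\downarrow W'$ for any two walks $W,W'$ of length at most $n$ with the same ends.
\end{itemize}
Equivalently, each walk of length at most $n$ can be transformed by moves into each geodesic with the same ends.

\begin{lemma}\label{shorten}
If $G$ satisfies $\LM(p,r)$, then any walk of length at most $r+1$ can be transformed into a geodesic by moves on subwalks of length at most $p+1$. In particular, if $G$ is $p$-meshed, then $X_{2p+2}(G)$ is simply connected.
\end{lemma}

\begin{proof}
It suffices to shorten a non-geodesic walk $(z_0,\ldots,z_n)$ with $n\le r+1$. We use induction on the least $j$ with $d(z_0,z_j)<j$. If $j\le p+1$, or if $(z_{j-p-1},\ldots,z_j)$ is not a geodesic, then one move suffices. Otherwise $\LM(p,r)$ applies to $x=z_0$, $u=z_{j-p-1}$, and $v=z_j$, and gives $w\in I^\circ(u,v)$ with $u\notin I(x,w)$. Replacing $(z_{j-p-1},\ldots,z_j)$ by a geodesic through $w$ decreases $j$. The last assertion follows because all these moves are elementary homotopies.
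\end{proof}

\begin{lemma}\label{red}
$\Red(r+1)$ holds if $G$ satisfies $\LM(p,r)$ and $K=2p+1$. It also holds if $p=1$, $K=r=2$, and $G$ satisfies $\LWC(1,2)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{wc-lm} and~\ref{shorten}, it suffices to show that $P_1\approx P_2$ for any two $(s,y)$-geodesics of length $n\le r+1$. We use induction on $n$, the case $n\le K$ being trivial. Let $u$ and $v$ be the neighbors of $s$ on $P_1$ and $P_2$. We can assume that $u\ne v$. Then $(v,u,y)$ is an $r$-bend of excess $d(u,v)\le2$. By Lemma~\ref{bend}(ii), a vertex $t\in I(u,y)\cap I(v,y)$ closest to $u$ satisfies $d(u,t)\le p\cdot d(u,v)$. By the induction hypothesis, we can assume that $P_1$ and $P_2$ pass through $t$ and coincide after $t$. If $d(u,t)+1\le K$, then they differ by one move. This proves the first assertion.

For the second assertion, the only remaining case is that $n=3$, $d(u,v)=2$, and no vertex is adjacent to all of $u,v,y$. Lemma~\ref{two} with $x=s$ gives $w\sim u,v,s$ with $d(w,y)=2$. Let $P_3$ be an $(s,y)$-geodesic through $w$. Since $w$ is adjacent to $u$ and to $v$, the previous argument yields $P_1\approx P_3\approx P_2$.
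\end{proof}

\subsection{Shortcuts and confluence}
Let $W=PQ$ with $|P|=i$. A \emph{shortcut of $W$ at position $i$} is a walk $P'UQ'$ shorter than $W$ such that, for some walks $S$ and $T$,
\begin{equation}\label{sc}
P\to P'S,\qquad Q\to TQ',\qquad ST\to U,\qquad |S|\le p,\quad |T|\le p.
\end{equation}
Thus we first modify $P$ and $Q$ separately, and then modify a short piece around their junction. The walks $S,T,U$ may have length 0. We will prove the following two properties by a simultaneous induction:
\begin{itemize}
\item $\Con(n)$: if $|W|\le n$, $W\to Z_1$, and $W\to Z_2$, then $Z_1\downarrow Z_2$.
\item $\Sh(n)$: if $W\to Z$ and $|Z|<|W|\le n$, then at each position $W$ has a shortcut $W'$ with $W'\downarrow Z$.
\end{itemize}
Observe that $\Con(n-1)$ makes $\downarrow$ transitive on walks of length less than $n$.

\begin{lemma}\label{good}
Assume $\Con(n-1)$ and $\Sh(n-1)$, and fix a walk $Z$ with $|Z|<n$. Call a position $i$ \emph{good} for a walk $W$ of length $n$ if $W$ has a shortcut $W'$ at $i$ with $W'\downarrow Z$.
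\begin{enumerate}[(i)]
\item If $P\approx P_1$, $Q\approx Q_1$, and $|P|$ is good for $PQ$, then $|P|$ is good for $P_1Q_1$.
\item If $W=W_1YW_2$, $Y\to Y'$, $|Y'|<|Y|<n$, and $W_1Y'W_2\downarrow Z$, then all positions are good for $W$.
\item If a position $i$ with $p<i<n-p$ is good for $W$, then all positions are good for $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two walks have the same shortcuts at $|P|$.

(ii) At a position not interior to $Y$, the walk $W_1Y'W_2$ is itself a shortcut. At a position interior to $Y$, property $\Sh(n-1)$ provides a shortcut $Y''$ of $Y$ with $Y''\downarrow Y'$. Then $W_1Y''W_2$ is a shortcut of $W$ at this position, and $W_1Y''W_2\downarrow W_1Y'W_2\downarrow Z$.

(iii) By symmetry, it suffices to consider a position $j>i$. Let $P'UQ'\downarrow Z$ be a shortcut of $W=PQ$ at $i$, as in \eqref{sc}. If $|P'S|<|P|$, apply (ii) with $Y=P$ and $Y'=P'S$. Otherwise $P\approx P'S$ and $|P'|\ge i-p\ge1$. Then (ii) applies to the walk $P'SQ$ with $Y=SQ$ and $Y'=UQ'$, so $j$ is good for $P'SQ$. Since $j>i$, assertion (i) shows that $j$ is good for $W$.
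\end{proof}

\begin{lemma}\label{con}
If $n\ge2p+2$, then $\Con(n-1)$ and $\Sh(n)$ imply $\Con(n)$.
\end{lemma}

\begin{proof}
Let $|W|=n$, $W\to Z_1$, and $W\to Z_2$. If $|Z_1|=n$, then $Z_1\to W\to Z_2$. So we can assume that $Z_1$ and $Z_2$ are both shorter than $W$. Write $W=AQ$ with $|A|=1$. For $i=1,2$, take a shortcut $W_i\downarrow Z_i$ of $W$ at position 1, and let $Q\to T_iQ_i$ be the corresponding relation of \eqref{sc}. If $|T_iQ_i|<|Q|$ for both $i$, then $\Con(n-1)$ gives $Z_1\downarrow AT_1Q_1\downarrow AT_2Q_2\downarrow Z_2$, and we are done.

Now suppose that $Q\approx T_1Q_1$, and set $P=AT_1$. Then $|P|\le p+1$, $W\approx PQ_1$, and $W_1=P_1Q_1$ with $P\to P_1$. Since $PQ_1\to Z_2$, the walk $PQ_1$ has a shortcut $P'UQ'\downarrow Z_2$ at position $|P|$, where $P\to P'S$, $Q_1\to TQ'$, $ST\to U$, and $|T|\le p$. We have $PT\to P_1T$, $PT\to P'U$, and $|PT|\le2p+1<n$. Hence $P_1T\downarrow P'U$, and
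\[Z_1\downarrow P_1Q_1\downarrow P_1TQ'\downarrow P'UQ'\downarrow Z_2.\]
All these walks have length less than $n$, so $Z_1\downarrow Z_2$.
\end{proof}

\subsection{Characterization of $p$-meshed graphs}

\begin{theorem}\label{ltg}
Let $X_{2p+2}(G)$ be simply connected. Then $G$ is $p$-meshed in each of the following cases:
\begin{enumerate}[(a)]
\item $G$ satisfies $\LM(p,4p)$;
\item $p=1$ and $G$ satisfies $\LM(1,3)$;
\item $p=1$ and $G$ satisfies $\LWC(1,2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $(K,r)=(2p+1,4p)$ in case (a), $(K,r)=(3,3)$ in case (b), and $(K,r)=(2,2)$ in case (c). By Lemmas~\ref{wc-lm} and~\ref{red}, $\LM(p,r)$ and $\Red(r+1)$ hold in all three cases.

\begin{claim}\label{cl}
Let $P$ be an $(x,z)$-geodesic and $Q$ a $(z,y)$-geodesic, each of length at most $r+1$. If there is an $r$-bend $(x',z,y')$ with $x'\in I(z,x)$ and $y'\in I(z,y)$, then $PQ$ has a shortcut at position $|P|$.
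\end{claim}

\begin{proof}
By Lemma~\ref{bend}(i), we can assume that $x',y'\in B_p(z)$. By $\Red(r+1)$, we have $P\approx P'S$ and $Q\approx TQ'$, where $S$ starts at $x'$ and $T$ ends at $y'$. The walk $ST$ is not a geodesic and $|ST|\le2p\le K$, so one move shortens it.
\end{proof}

We prove $\Con(n)$ and $\Sh(n)$ for all $n$. Property $\Con(r+1)$ follows from $\Red(r+1)$. Let $PQ$ be a non-geodesic walk of length at most $r+1$. If $P$ or $Q$ is not a geodesic, then shortening it gives a shortcut at $|P|$. Otherwise Claim~\ref{cl} gives one. Together with $\Red(r+1)$, this proves $\Sh(r+1)$.

Now let $n\ge r+2$ and assume $\Con(n-1)$ and $\Sh(n-1)$. Note that $n>K$ and $n\ge2p+2$. By Lemma~\ref{con}, it suffices to prove $\Sh(n)$. Consider a sequence of moves from a walk of length $n$ to a shorter walk $Z$. By Lemma~\ref{good}(ii), all positions are good for the last walk of length $n$ in this sequence. We go backwards along the sequence. So let $W$ and $W^*$ be consecutive walks of length $n$, differing by a move between positions $i$ and $j$, where $i\le j\le i+K$. We assume that all positions are good for $W^*$ and prove the same for $W$.

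If $i\ge p+1$, then position $p+1$ is good for $W$ by Lemma~\ref{good}(i). Similarly, if $j\le n-p-1$, then position $n-p-1$ is good for $W$. In both situations we are done by Lemma~\ref{good}(iii). Otherwise $i\le p$ and $j\ge n-p$, whence $n\le K+2p$. In case (a) this is impossible, because $K+2p=r+1$.

In cases (b) and (c), there remains the possibility that $n=r+2$, $i=1$, and $j=n-1$. Then $W$ has a shortcut at position 1 by Lemma~\ref{good}(i). By $\Red(r+1)$ and Lemma~\ref{good}(ii), we can assume that all proper subwalks of $W$ are geodesics. Write $W=(x,s,z,\ldots,y)$, so that $d(x,z)=2$ and $d(z,y)=r$. It suffices to find an $r$-bend $(x',z,y')$ with $x'\in I(z,x)$ and $y'\in I(z,y)$. Indeed, position 2 is then good by Claim~\ref{cl} and $\Red(r+1)$, and Lemma~\ref{good}(iii) applies.

If $d(x,y)\le r$, take the bend $(x,z,y)$. Otherwise $d(x,y)=r+1$, and the shortcut at position 1 provides a vertex $t\sim s,x$ with $d(t,y)=r$. Note that $1\le d(t,z)\le 2$. If $I(z,y)\cap I(t,y)$ contains a vertex $y'\ne y$, then
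\[d(x,y')\le1+d(t,y')=1+d(z,y')<d(x,z)+d(z,y')\le r+1,\]
and we take $(x,z,y')$. If not, then Lemma~\ref{bend}(ii), applied to the $r$-bend $(t,z,y)$, gives $r=d(z,y)\le d(t,z)\le2$. Thus we are in case (c), the vertices $t,z,y$ are at pairwise distance 2, and no vertex is adjacent to all three. By Lemma~\ref{two}, there is $w\sim t,z$ with $d(w,y)=2$ and $d(w,x)\le1$. Then $w\in I(z,x)$, and we take $(w,z,y)$. This completes the induction.

Consequently, $\downarrow$ is an equivalence relation on all walks. Since $K\ge p+1$, walks differing by an elementary homotopy are equivalent. As $X_{2p+2}(G)$ is simply connected, any two walks with the same ends are equivalent. Hence every walk can be transformed into a geodesic by moves.

Finally, let $d(u,v)=p+1$ and $u\notin I(x,v)$. Take an $(x,u)$-geodesic $P$ and a $(u,v)$-geodesic $Q$. The walk $PQ$ can be shortened by moves, so it has a shortcut \eqref{sc} at position $|P|$. Here $P'S$ and $TQ'$ are geodesics, while $ST$ is not. Since $|T|\le p$, the last vertex $w$ of $T$ satisfies $w\in I^\circ(u,v)$ and $u\notin I(x,w)$. Thus $G$ is $p$-meshed.
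\end{proof}

Combining Theorem~\ref{ltg} with Lemma~\ref{shorten}, we obtain the following.

\begin{corollary}\label{meshed}
A graph $G$ is $p$-meshed if and only if $X_{2p+2}(G)$ is simply connected and $G$ satisfies $\LM(p,4p)$. A graph is meshed if and only if its triangle-square complex is simply connected and it satisfies $\LM(1,3)$.
\end{corollary}

Condition $\LM(1,3)$ holds whenever all balls of radius 4 induce meshed graphs. Therefore counterexamples of the kind considered in \cite{CCHO} do not exist for radius 4 or more.

\section{Graphs with $G^p$-connected medians}
In this section, we prove our main result and derive its version for universal covers.

\subsection{The local-to-global characterization}

\begin{theorem}\label{main}
For any graph $G$ and any integer $p\ge1$, the following are equivalent:
\begin{enumerate}[(1)]
\item $G$ has $G^p$-connected medians;
\item $G$ is $p$-meshed and satisfies $\LWC(p,2p^2)$;
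\item $X_{2p+2}(G)$ is simply connected and $G$ satisfies $\LWC(p,2p^2)$;
\item $X_{2p+2}(G)$ is simply connected and $\Med(\pi)$ is connected in $G^p$ for every profile $\pi$ supported in a ball of radius $2p^2$.
\end{enumerate}
\end{theorem}

For $p=1$, the equivalence of (1) and (2) is due to Bandelt and Chepoi \cite{BaCh}.

\begin{proof}
(1)$\Rightarrow$(4): By Theorem~\ref{known} and Lemma~\ref{wc-lm}, $G$ is $p$-meshed. By Lemma~\ref{shorten}, $X_{2p+2}(G)$ is simply connected.

(4)$\Rightarrow$(3): We follow the argument of \cite[Lemma 19]{BCCV}. Suppose that $F_\pi$ violates $\WC(u,v)$, where $p<d(u,v)\le2p$ and $\supp(\pi)\subseteq B_{2p^2}(u)$. The functions $d_u$ and $d_v$ satisfy \eqref{wc} with equality for all $w\in I(u,v)$. Hence, adding weight to $u$ or to $v$, we can assume that $F_\pi(u)=F_\pi(v)<F_\pi(w)$ for all $w\in I^\circ(u,v)$. Now add the same weight, larger than $F_\pi(u)$, to both $u$ and $v$. The new profile is still supported in $B_{2p^2}(u)$, and its median set is $\{u,v\}$. This contradicts (4).

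(3)$\Rightarrow$(2): For $p=1$, this is Theorem~\ref{ltg}(c). For $p\ge2$, we have $2p^2\ge4p$, so Lemma~\ref{wc-lm} and Theorem~\ref{ltg}(a) apply.

(2)$\Rightarrow$(1): If $d(u,v)\le2p$, then $J(u,v)\subseteq B_{2p^2}(u)\cap B_{2p^2}(v)$ by Proposition~\ref{J}. Thus condition (iii) of Theorem~\ref{known} holds.
\end{proof}

\subsection{Universal covers}
Simple connectivity cannot be omitted from (3), since long cycles satisfy $\LWC(p,2p^2)$. The local condition alone has the following consequence.

\begin{corollary}\label{cover}
If $G$ satisfies $\LWC(p,2p^2)$, then the $1$-skeleton $\widetilde G$ of the universal cover of $X_{2p+2}(G)$ is a graph with $G^p$-connected medians.
\end{corollary}

\begin{proof}
Let $r=2p^2$. We assert that all closed walks of length at most $2r+2p$ are null-homotopic in $X_{2p+2}(G)$. Otherwise, a shortest counterexample is an isometric cycle $C$ of length $\ell\ge2p+3$. Choose vertices $u,v,x$ dividing $C$ into three arcs, so that the arc between $u$ and $v$ has length $\min\{2p,\lfloor(\ell-1)/2\rfloor\}>p$ and the lengths of the other two differ by at most 1. All three arcs have length at most $\min\{\ell/2,r\}$, and in particular are geodesics. By $\LWC(p,r)$ and Lemma~\ref{wc-lm}, there is $w\in I^\circ(u,v)$ with $u,v\notin I(x,w)$. Geodesics from $w$ to $u$, $v$, and $x$ decompose $C$ into three closed walks shorter than $C$, a contradiction.

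It follows that the covering map preserves all distances not exceeding $r+p$. Moreover, if $d(\tilde u,\tilde v)\le2p$, then it maps $I(\tilde u,\tilde v)$ onto the interval between the images of $\tilde u$ and $\tilde v$. Each vertex of $B_r(\tilde u)\cap B_r(\tilde v)$ is within distance $r+p$ of each vertex of $I(\tilde u,\tilde v)$. Projecting profiles to $G$, we see that $\widetilde G$ satisfies $\LWC(p,r)$. The complex $X_{2p+2}(\widetilde G)$ is the universal cover of $X_{2p+2}(G)$, so Theorem~\ref{main} applies.
\end{proof}

\section{Optimality of the bounds}\label{s:opt}
In this section, we examine the constants of Theorem~\ref{main}(3) and Corollary~\ref{meshed}. Let $\rho(p)$ be the least $r$ such that $\LWC(p,r)$ and simple connectivity of $X_{2p+2}(G)$ force $G$ to have $G^p$-connected medians. By Theorem~\ref{main}, $\rho(p)\le2p^2$.

\subsection{The length of the cycles and the case $p=1$}

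\begin{proposition}
The cycle $C_{2p+2}$ has $G^p$-connected medians, but $X_{2p+1}(C_{2p+2})$ is not simply connected.
\end{proposition}

\begin{proof}
The only pairs at distance more than $p$ are antipodal, and $F_\pi(u)+F_\pi(v)$ is the same for all antipodal pairs. So a median set containing such a pair is the whole cycle. The complex $X_{2p+1}(C_{2p+2})$ has no 2-cells.
\end{proof}

\begin{proposition}
There is a non-meshed graph $G$ with simply connected $X_4(G)$ that satisfies $\LM(1,2)$ and $\LWC(1,1)$. Hence $\rho(1)=2$, and the radius $3$ in Corollary~\ref{meshed} is optimal.
\end{proposition}

\begin{proof}
Take a wheel with rim $(x_1,\ldots,x_5)$ and add two vertices $a\sim x_1,x_2$ and $b\sim x_4,x_5$. The resulting graph $G$ is a triangulated disk. The only common neighbor of $a$ and $x_3$ is $x_2$, and $2d(b,x_2)=6>5=d(b,a)+d(b,x_3)$. So $G$ is not meshed. The isomorphic isometric subgraphs $G-a$ and $G-b$ are meshed by inspection. Since $d(a,b)=3$, this gives $\LM(1,2)$. Finally, if $d(u,v)=2$, then $B_1(u)\cap B_1(v)=I^\circ(u,v)$ has at most two vertices. For a profile supported on this set, a vertex $w$ of largest weight satisfies \eqref{wc}.
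\end{proof}

\subsection{The radius for large $p$}

\begin{theorem}\label{lower}
For each $p\ge7$, there is a finite $p$-meshed graph $G$ with simply connected $X_4(G)$ that satisfies $\LWC(p,2p^2-9p+8)$ but does not have $G^p$-connected medians. Consequently,
\[2p^2-9p+9\le\rho(p)\le2p^2.\]
\end{theorem}

Set $k=p-2$, $m=2k-1$, and $h=(k-1)m-1$. For $g=(a,b,c)\in\mathbb Z^3$, let
\[\|g\|=\tfrac12\bigl(|a|+|b|+|a-b|\bigr)+|c|\qquad\text{and}\qquad\sigma(g)=a+c-kb.\]
This norm is the metric of the Cartesian product of the triangular grid with a line. Let
\[\Gamma=\{(a,b,c)\in\mathbb Z^3:\ 0\le b\le a\le m,\ \ 0\le c\le h,\ \ \sigma(a,b,c)\ge-1\},\qquad o=(k-1,1,0).\]
The graph $G$ has vertex set $V=\Gamma\setminus\{o\}$, and $y\sim z$ if $\|y-z\|=1$. We single out the vertices
\[u=(0,0,0),\qquad v=(m,2,0),\qquad x^*=(m,m,h).\]
Note that $x^*$ is the only vertex with $a=b=m$.

\begin{lemma}\label{ex1}
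We have $d(y,z)=\|y-z\|$ for all $y,z\in V$, and $X_4(G)$ is simply connected.
\end{lemma}

\begin{proof}
The layer of $V$ at height $c$ consists of the rows $\{(a,b,c):\lambda_c(b)\le a\le m\}$, $b\ge0$. Here $\lambda_c(b)=\max\{b,kb-c-1\}$, except that $\lambda_0(1)=k$. The function $\lambda_c(b)$ is strictly increasing in $b$ and non-increasing in $c$.

Let $y\ne z$. We show that one of them has a neighbor closer to the other in the norm. If they lie in different layers, move the lower one up. If they lie in the same row, move along this row. Otherwise, the one with larger $b$ remains in $V$ after subtracting either $(0,1,0)$ or $(1,1,0)$, and one of these two steps is suitable. This proves the first assertion.

Any closed walk can be pushed across squares into the top layer. This layer is the whole triangle $0\le b\le a\le m$, which is a triangulated disk.
\end{proof}

The next proof uses sign-compatible decompositions of integer vectors, in the spirit of Graver \cite{Gr}.

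\begin{lemma}\label{ex2}
If $y,z\in V$, $d(y,z)>p$, and $\{y,z\}\ne\{u,v\}$, then every median function satisfies $\WC(y,z)$.
\end{lemma}

\begin{proof}
Call $w,w'\in V\setminus\{y,z\}$ a \emph{splitting} if $w+w'=y+z$ and the value at $w$ of each of the linear forms $a,b,a-b,c$ lies between its values at $y$ and $z$. In this case $w,w'\in I^\circ(y,z)$, and the convexity of the absolute value gives $F_\pi(w)+F_\pi(w')\le F_\pi(y)+F_\pi(z)$. Since $d(y,w')=d(z,w)$, one of $w,w'$ witnesses $\WC(y,z)$. So it suffices to find a splitting.

Write $e\sqsubseteq g$ if the value at $e$ of each of the five forms $a,b,a-b,c,\sigma$ lies between $0$ and its value at $g$. Call the following vectors \emph{elementary}:
\[\pm(1,0,0),\quad\pm(0,0,1),\quad\pm(1,0,-1),\quad\pm(i,1,j)\ \text{ with } i,j\ge0,\ i+j\le k.\]
Their norms are at most $k+1$. We assert that for each $g=(a,b,c)\ne0$ there is an elementary $e\sqsubseteq g$. We can assume that $b\ge0$. If $b=0$, take $\pm(1,0,-1)$ when $ac<0$, and $\pm(1,0,0)$ or $\pm(0,0,1)$ otherwise. If $b\ge2$, let $g'=(\lfloor a/b\rfloor,1,\lceil c/b\rceil)$. Each of the five forms differs by less than 1 at $g'$ and at $g/b$. Hence $g'\sqsubseteq g$, and we can replace $g$ by $g'$. Finally, let $b=1$.
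\begin{itemize}
\item If $a<0$, take $(-1,0,0)$ when $\sigma(g)<0$ and $(-1,0,1)$ otherwise.
\item If $c<0$, take $(0,0,-1)$ when $\sigma(g)<0$ and $(1,0,-1)$ otherwise.
\item If $a,c\ge0$ and $\sigma(g)>0$, take $(0,0,1)$ when $c>0$ and $(1,0,0)$ otherwise.
\item If $a,c\ge0$ and $\sigma(g)\le0$, then $g$ is elementary.
\end{itemize}

By induction on the norm, $z-y=e_1+\cdots+e_t$ with elementary $e_i\sqsubseteq z-y$. Since $d(y,z)>k+2$, we have $t\ge2$. The set $\Gamma$ is defined by bounds on the five forms, so it contains $y+e_i$ and $z-e_i$. These two points form a splitting unless one of them is $o$. Thus we can assume that $o\in\{y+e_i,z-e_i\}$ for all $i$.

Suppose that $t\ge3$. Then $y+e_i\ne z-e_j$ for $i\ne j$. Hence either $o=y+e_i$ for all $i$, or $o=z-e_i$ for all $i$. So all $e_i$ are equal to one vector $e$, and $o\pm e\in\Gamma$. Both $c$ and $\sigma$ attain their minimum over $\Gamma$ at $o$, so they vanish at $e$, and $e=\pm(k,1,0)$. But $o-(k,1,0)\notin\Gamma$, a contradiction.

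Therefore $t=2$. The vectors $y-o$ and $z-o$ are elementary, none of the five forms has the same nonzero sign on both, and the sum of their norms is at least $k+3$. An elementary vector $e$ with $o+e\in\Gamma$ is one of
\[(1,0,0),\quad(0,0,1),\quad(-1,0,1),\quad(-i,-1,0)\ \ (0\le i\le k-1),\quad(j,1,k-j)\ \ (0\le j\le k).\]
The pair $(-1,0,1)$, $(0,1,k)$ is excluded by the sign of $c$. So, up to exchanging $y$ and $z$, we have $y-o=(-i,-1,0)$ with $i\ge2$, and $z-o=(j,1,k-j)$. The sign of $a-b$ gives $j\ge1$. Thus
\[y=(k-1-i,0,0),\qquad z=(k-1+j,2,k-j).\]
If $j=1$, then $(k-1,1,1)$ and $(k-i,1,k-2)$ form a splitting. If $j\ge2$, then $(k,1,0)$ and $(k-2-i+j,1,k-j)$ form a splitting unless the second point is $o$. This happens only for $j=k$ and $i=k-1$, that is, for $y=u$ and $z=v$.
\end{proof}

\begin{lemma}\label{ex3}
The function $d_{x^*}$ violates $\WC(u,v)$. If $x^*\notin\supp(\pi)$, then $F_\pi$ satisfies $\WC(u,v)$.
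\end{lemma}

\begin{proof}
For a vertex $w=(a,b,0)$, we have $d(u,w)=a$ and $d(x^*,w)=h+m-b$. Hence \eqref{wc} for $f=d_{x^*}$ reads $2a\le mb$. A vertex of $I^\circ(u,v)$ has either $b=0$ and $a\ge1$, or $b=1$ and $a\ge k$. In both cases $2a>mb$.

Now let $w=(k,1,0)$, so that $d(u,w)=k$ and $d(v,w)=k-1$. It suffices to show that
\[D(x)=(k-1)d(u,x)+k\,d(v,x)-m\,d(w,x)\ge0\]
for every vertex $x=(a,b,c)\ne x^*$. We have $2D(x)=\delta_1(a)+\delta_2(b)+\delta_3(a-b)$, where, for $0\le s\le m$,
\begin{align*}
\delta_1(s)&=(k-1)s+k|s-m|-m|s-k|=\min\{(2k-2)s,\ 2k(m-s)\},\\
\delta_2(s)&=(k-1)s+k|s-2|-m|s-1|,\\
\delta_3(s)&=(k-1)s+k|s-m+2|-m|s-k+1|.
\end{align*}
Here $\delta_2(0)=1$, $\delta_2(1)=m$, and $\delta_2(s)=-1$ for $s\ge2$. The function $\delta_3$ equals $(2k-2)s-1$ for $s\le k-1$, equals $1$ for $s\ge m-2$, and is affine in between. In particular, $\delta_3(s)\ge1$ for $s\ge1$. If $a>b$, then $2D(x)\ge0-1+1=0$. If $a=b=0$, then $D(x)=0$. If $0<a=b<m$, then $2D(x)\ge(2k-2)-2>0$.
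\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We have $p+1<d(u,v)=2p-5\le2p$ and $d(u,x^*)=km-1=2p^2-9p+9$. By Lemmas~\ref{ex2} and~\ref{ex3}, $G$ satisfies $\LWC(p,2p^2-9p+8)$. It is $p$-meshed by Lemmas~\ref{wc-lm} and~\ref{ex2}, and $X_4(G)$ is simply connected by Lemma~\ref{ex1}. By Lemma~\ref{ex3} and Theorem~\ref{known}, $G$ does not have $G^p$-connected medians.
\end{proof}

The same graph shows that the range $p<d(u,v)\le2p$ in Theorems~\ref{known} and~\ref{main} cannot be reduced to $p<d(u,v)\le2p-6$.

\section{Conclusion}
We showed that, once medians are $G^p$-connected locally, the only obstruction to their being $G^p$-connected globally is the fundamental group of $X_{2p+2}(G)$. Two scales occur in the proof. A radius linear in $p$ already forces $p$-meshedness, while the convexity of all median functions requires radius $2p^2-O(p)$. We did not determine the linear term, and \emph{the exact value of $\rho(p)$ for $p\ge2$ remains open}. We also do not know the least radius that can replace $4p$ in Corollary~\ref{meshed} for $p\ge2$.

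Our results have a consequence for distributed computing. Chalopin, Chepoi, and Kokkou \cite{CCK} designed a proof labeling scheme that accepts all meshed graphs of diameter $D$ with labels of size $O(\log D)$, and rejects all graphs whose triangle-square complex is not simply connected. They used it to recognize those subclasses of meshed graphs for which a local-to-global theorem was available. Adding a test of $\LM(1,3)$ or of $\LWC(1,2)$ to their verifier gives constant-radius recognition protocols, with the same labels, for the class of all meshed graphs and for the class of graphs with connected medians.

\end{document}
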